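\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Per}{\operatorname{Per}}
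\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dto}{\dashrightarrow}

\begin{document}

\title[Dense orbits and symmetric powers]
{On self-maps with dense orbits and rational points of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety over a number field and $f$ a dominant rational self-map such that $f\times f$ has no non-constant invariant rational function.
We prove that rational points are potentially dense on all large symmetric powers of $X$.
This applies, in every dimension, to quasi-amplified and PCD endomorphisms and to cohomologically hyperbolic maps.

When $X$ has canonical singularities and numerically trivial canonical divisor, it is enough that $f$ has a Zariski dense orbit over $\C$.
We also show that a PCD endomorphism of a possibly singular projective variety has positive entropy, as asked by Meng.
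\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are geometrically irreducible, and the base field $k$ is algebraically closed of characteristic $0$ unless a number field is named.
Let $f:X\dto X$ be a dominant rational self-map of a projective variety of positive dimension.
An {\it invariant} of $f$ is a non-constant rational function $u$ with $u\circ f=u$.
For uncountable $k$, Amerik and Campana \cite{AC} proved that $f$ has a Zariski dense orbit exactly when it has no invariant.
They were motivated by an arithmetic problem: if such a pair $(X,f)$ is defined over a number field $K$, are the rational points of $X$ {\it potentially dense}, i.e., is $X(K')$ Zariski dense for some finite extension $K'/K$?
A dense orbit over $\overline{\Q}$ would give this, and the Zariski dense orbit conjecture predicts one (cf.~\cite[Conjecture 7.14]{MS}).

Meng \cite{Meng} studied three classes of surjective endomorphisms.
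One says that $f$ is {\it amplified} (resp.~{\it quasi-amplified}) when some divisor $f^*D-D$ is ample (resp.~big), and that $f$ is {\it PCD} when its periodic points are Zariski dense and each $\Fix(f^i)$ is finite.
He obtained dense orbits over uncountable fields (cf.~\cite[Theorems 1.2 and 2.7]{Meng}) and asked what happens over countable ones (cf.~\cite[Question 2.8]{Meng}).
The conjecture is known for abelian varieties \cite{GS} and in various low-dimensional cases (cf.~\cite{MW}, \cite{MX}). For potential density we refer to \cite{AV}, \cite{JSZ} and \cite{HK4}.
In general both problems are open; see \cite[Remark 1.3]{Ogu}.

Hassett and Tschinkel considered a stable form of potential density, in which $X$ is replaced by its symmetric powers $X^{(n)}:=X^n/S_n$.

\begin{theorem}\label{thm-HT}(cf.~\cite{HT})
Let $S$ be a K3 surface over a number field. Then rational points are potentially dense on $S^{(n)}$ for some $n>0$.
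\end{theorem}

Their proof uses abelian fibrations on Hilbert schemes of surfaces.
In this paper we solve the stable form of the problem of Amerik and Campana in every dimension, for all $f$ which do not map equivariantly onto a translation of an algebraic group.
Equivalently (cf.~Proposition \ref{prop-wm}), $f\times f$ has no invariant. We then say that $f$ is {\it weakly mixing}.

\begin{theorem}\label{main-wm}
Let $X$ be a smooth projective variety over a number field $K$, with a weakly mixing dominant rational self-map defined over $K$.
Then there are an integer $n_0$ and a finite extension $K'/K$ such that the following hold.
\begin{itemize}
\item[(1)] $X^{(n)}(K')$ is Zariski dense in $X^{(n)}$ for every $n\ge n_0$.
\item[(2)] If $H^1(X,\OO_X)=0$ and $X(K)\neq\emptyset$, then one can take $K'=K$.
\end{itemize}
\end{theorem}

For numerically trivial canonical divisors, translations cause no difficulty and the stable problem is solved completely.

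\begin{theorem}\label{main-cy}
Let $X$ be a normal projective variety over $\overline{\Q}$ with $K_X\equiv 0$, and $f:X\dto X$ a dominant rational self-map having a Zariski dense orbit over $\C$.
Suppose that $X$ has canonical singularities, or that $X$ is klt and $f$ is a morphism.
Then rational points are potentially dense on $X^{(n)}$ for all $n\gg 1$.
\end{theorem}

Recall that $f$ is {\it cohomologically hyperbolic} if one of its dynamical degrees exceeds all the others, and {\it primitive} if it descends to no variety of dimension strictly between $0$ and $\dim(X)$.

\begin{corollary}\label{main-cor}
Let $X$ be a projective variety over $\overline{\Q}$.
Then rational points are potentially dense on $X^{(n)}$ for all $n\gg 1$ in each of the following cases.
\begin{itemize}
\item[(1)] $X$ has a PCD or quasi-amplified endomorphism.
\item[(2)] $X$ has a cohomologically hyperbolic dominant rational self-map.
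\item[(3)] $X$ has a primitive dominant rational self-map of infinite order.
\item[(4)] $X$ is a Hyperk\"ahler manifold with a birational self-map of first dynamical degree $>1$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item These results stop short of the original problems. We prove neither potential density for $X$ itself nor the existence of a dense orbit over $\overline{\Q}$.
\item Symmetric powers do not become unirational for large $n$. If $\dim(X)\ge 2$, then $\kappa(X^{(n)})=n\kappa(X)$ for the Kodaira dimensions of smooth models (cf.~\cite{AA}). So in the canonical case of Theorem \ref{main-thm-placeholder}, $X^{(n)}$ is not uniruled once $\dim(X)\ge2$.
\item If $f$ has no invariant, then $\kappa(X)\le 0$ (cf.~\cite[Theorem A]{NZ}). Hence Theorem \ref{main-cy} extends to every variety with a good minimal model. By the recent preprints \cite{OAI} and \cite{LA}, this means every non-uniruled variety. We do not use those preprints.
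\end{enumerate}
\end{remark}

The geometric core of the paper is a criterion for a subvariety of $X^n$ to have a dense orbit under $f^{\times n}:=f\times\cdots\times f$.
An {\it abelian relation} on $Y\subseteq X^n$ is an identity $\omega_1(x_1)+\cdots+\omega_n(x_n)=0$ along $Y$, where the $\omega_i$ are multivalued algebraic $1$-forms on $X$, not all zero (cf.~Definition \ref{def-rel}).

\begin{theorem}\label{main-orbit}
Let $f:X\dto X$ be weakly mixing, $n\ge 2$, and $Y\subseteq X^n$ a subvariety such that
\begin{itemize}
\item[(1)] each of the projections $Y\to X\times X$ to two distinct factors is dominant, and
\item[(2)] $Y$ has no abelian relation.
\end{itemize}
Then the $f^{\times n}$-orbit of $Y$ is Zariski dense in $X^n$.
\end{theorem}

Conditions (1) and (2) do not involve $f$.
We check them for the variety of $n$-tuples which move in suitable linear systems on complete intersection curves. Its image in $X^{(n)}$ has a dense set of rational points, and $f$ spreads these over $X^{(n)}$.

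The proof of Theorem \ref{main-orbit} rests on the trichotomy of Chatzidakis and Hrushovski \cite{CH} for difference fields and on the canonical base property of Pillay and Ziegler \cite{PZ}.
Medvedev and Scanlon \cite{MS} used the same trichotomy to study invariant subvarieties of products of polynomial maps.
The verification of (2) is a converse of Abel's theorem, in the tradition of Lie, Wirtinger and Griffiths \cite{Gri}.

Finally, Meng asked whether quasi-amplified and PCD endomorphisms have {\it positive entropy}, meaning that $f^*$ has spectral radius $>1$ on the N\'eron-Severi group (cf.~\cite[Question 3.5]{Meng}).
The quasi-amplified case follows from Xie \cite[Theorem 1.4]{Xie}, and the PCD case was known for smooth $X$ (cf.~\cite[Lemma 3.4]{Meng}). We settle the remaining case.

\begin{theorem}\label{main-ent}
Every PCD endomorphism of a projective variety of positive dimension has positive entropy.
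\end{theorem}

\section{Preliminaries}

All self-maps are dominant and rational.
A {\it factor} of $f:X\dto X$ is a self-map $g:B\dto B$ together with a dominant rational map $\pi:X\dto B$ such that $\pi\circ f=g\circ\pi$.

\begin{lemma}\label{lem-inv}
Suppose $f:X\dto X$ has no invariant.
Then no iterate of $f$ has one, and no lift of $f$ to a generically finite cover of $X$ has one.
\end{lemma}
\begin{proof}
If $u$ is an invariant of $f^s$, the elementary symmetric functions of $u,u\circ f,\dots,u\circ f^{s-1}$ are fixed by $f$ and are not all constant.
Let $u$ be an invariant of a lift, with monic minimal polynomial $P$ over $k(X)$.
Then $f^*P$ is monic of the same degree and vanishes at $u$. So $f^*P=P$, and some coefficient of $P$ is an invariant of $f$.
\end{proof}

We use the following case of the main result of Bell, Moosa and Satriano.

\begin{theorem}\label{thm-BMS}(cf.~\cite{BMS})
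Let $f$ and $g$ be self-maps such that $g$ has no invariant but $f\times g$ has one.
Then $f$ has a factor of positive dimension on which it acts as an element of an algebraic group of automorphisms.
\end{theorem}

\begin{proposition}\label{prop-wm}
For a self-map $f:X\dto X$, the following are equivalent.
\begin{itemize}
\item[(1)] $f$ is weakly mixing.
\item[(2)] No factor of $f$ is a translation (possibly the identity) of $\G_a$, of $\G_m$, or of a nonzero abelian variety.
\item[(3)] $f\times g$ has no invariant whenever $g$ has none.
\end{itemize}
In particular, iterates and products of weakly mixing maps are weakly mixing.
\end{proposition}
\begin{proof}
If $\pi$ is the map to a translation factor, then $(x,y)\mapsto \pi(x)-\pi(y)$ is fixed by $f\times f$. So (1) implies (2).

Suppose (3) fails, and let $f_B:B\to B$ be a factor as in Theorem \ref{thm-BMS}.
If $f_B$ has an invariant, then the identity of $\G_a$ is a factor of $f$.
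Otherwise, let $G$ be the Zariski closure of the group generated by $f_B$. It is commutative, and by Rosenlicht's theorem its neutral component has a dense orbit.
This orbit is a connected commutative algebraic group on which $f_B$ acts by a translation.
It has a quotient of one of the three listed kinds. So (2) implies (3).

Assuming (3), we get (1) by taking for $g$ first the identity of a point and then $f$.
The last assertion follows from Lemma \ref{lem-inv} and (3).
\end{proof}

\begin{definition}\label{def-rel}
Let $Y\subseteq X^n$ be a subvariety dominating each factor.
Let $k'/k$ be an algebraically closed extension and $y=(y_1,\dots,y_n)$ a generic point of $Y$ over $k'$.
An {\it abelian relation} on $Y$ over $k'$ is a tuple of differentials $\omega_i\in\Omega_{\overline{k'(y_i)}/k'}$, not all zero, such that
$$\omega_1+\cdots+\omega_n=0\quad\text{in }\ \Omega_{\overline{k'(y)}/k'}.$$
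We say $Y$ {\it has an abelian relation} if it has one over some $k'$. The $\omega_i$ are not required to be closed.
\end{definition}

Geometrically, an abelian relation is given by a smooth dense open subset $U\subseteq X_{k'}$, connected finite \'etale covers $U_i\to U$, regular $1$-forms $\omega_i$ on $U_i$, not all zero, and a component of the preimage of $Y_{k'}$ in $\prod U_i$ on whose smooth locus $\sum\omega_i$ vanishes.

\begin{lemma}\label{lem-rel}
Let $Y$, $W$ and $Y_j$ $(j\in J)$ be subvarieties of $X^n$, each dominating every factor.
\begin{itemize}
\item[(1)] $Y$ has an abelian relation if and only if the closure of $f^{\times n}(Y)$ has one.
\item[(2)] Suppose the $Y_j$ lie in $W$ and their union is dense in $W$. If $W$ has an abelian relation, then so does some $Y_j$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The fields $k'(y_i)$ and $k'(f(y_i))$ have the same algebraic closure.

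(2) Let $W'\subseteq\prod U_i$ be the component carrying the relation.
Over the smooth locus of $W_{k'}\cap U^n$, the variety $W'$ is a finite \'etale cover.
Some $Y_j$ meets this smooth locus. The form $\sum\omega_i$ then vanishes on a component of the preimage of $(Y_j)_{k'}$.
\end{proof}

\section{Invariant subvarieties and proof of Theorem \ref{main-orbit}}

We first recall what we need about difference fields, following \cite{CH}.
Let $(\UU,\sigma)$ be a sufficiently saturated existentially closed difference field of characteristic $0$, and $F$ its fixed field.
Every field of characteristic $0$ with an endomorphism embeds in such a $\UU$.

For a small subset $A\subseteq\UU$, let $\acl(A)$ be the algebraic closure of the field generated by all $\sigma^i(A)$, $i\in\mathbb{Z}$.
We call $E$ {\it closed} if $E=\acl(E)$.
Sets $A_1,\dots,A_m$ are {\it independent} over a closed $E$ if the fields $\acl(EA_i)$ are algebraically independent over $E$.
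Any tuple can be moved by an automorphism of $(\UU,\sigma)$ fixing $E$ so as to become independent over $E$ from a given small set.
All tuples $a$ below are {\it finite-dimensional}: $\acl(Ea)$ has finite transcendence degree over $E$.

The type $\tp(a/E)$ is {\it almost internal to $F$} if $a\in\acl(E't)$ for a tuple $t$ in $F$ and a closed $E'\supseteq E$ independent from $a$ over $E$.
It is {\it minimal} if it has SU-rank one: $a\notin E$, and for each closed $E'\supseteq E$, either $a\in E'$ or $a$ is independent from $E'$ over $E$.
By the dichotomy theorem \cite[Theorem 4.10]{CH}, a minimal type is {\it modular} exactly when it is not almost internal to $F$.

For closed $E\subseteq E'$, the {\it canonical base} $\Cb_E(a/E')$ is the smallest closed $e$ with $E\subseteq e\subseteq E'$ over which $a$ and $E'$ are independent.
If $a^1,a^2,\dots$ are realizations of $\tp(a/E')$ which are independent over $E'$, then
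\begin{equation}\label{eq-cb}
\Cb_E(a/E')\subseteq\acl(Ea^1\cdots a^N)\quad\text{for }N\gg 1.
\end{equation}

\begin{theorem}\label{thm-mt}
Let $E$ be closed.
\begin{itemize}
\item[(1)] (cf.~\cite[Theorems 4.10 and 5.5]{CH}) If $c\notin E$, there is a tuple $b$ in $\acl(Ec)$, $b\notin E$, such that $\tp(b/E)$ is either almost internal to $F$, or minimal and modular.
\item[(2)] (cf.~\cite[Theorem 1.2]{PZ}) If $\acl(Ec)=\Cb_E(a/E')$, then $\tp(c/\acl(Ea))$ is almost internal to $F$.
\item[(3)] (cf.~\cite[\S 4 and Theorem 5.12]{CH}, \cite{HP}) Let $q$ be a modular minimal type over $E$.
For each closed $E'\supseteq E$, the realizations of $q$ outside $E'$ all have the same type $q|E'$ over $E'$.
Suppose finitely many realizations of $q$ are pairwise independent, but not independent, over $E$.
Then there are a closed $E'\supseteq E$, a commutative algebraic group $B$ over $E'$ and an $E'$-definable subgroup $G\le B(\UU)$ such that:
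\begin{itemize}
\item[(a)] for each realization $b$ of $q|E'$, there is $g\in G$ with $\acl(E'b)=\acl(E'g)$;
\item[(b)] each definable subset of a power of $G$ is a finite Boolean combination of cosets of subgroups.
\end{itemize}
\end{itemize}
\end{theorem}

For a tuple $g$, write $g^{[N]}:=(g,\sigma(g),\dots,\sigma^N(g))$.

\begin{lemma}\label{lem-coset}
In the situation of Theorem \ref{thm-mt}(3), let $g\in G^s$ and $N\ge0$.
Then the Zariski locus $V$ of $g^{[N]}$ over $E'$ is a coset of a connected algebraic subgroup of $\prod_{i=0}^N\sigma^i(B)^s$.
\end{lemma}
\begin{proof}
The set $D:=\{h\in G^s\,|\,h^{[N]}\in V\}$ is $E'$-definable and contains $g$. So its image under the homomorphism $h\mapsto h^{[N]}$ is Zariski dense in $V$.
By (b), $D$ is a finite union of sets $C\backslash\bigcup_{j=1}^rC_j$, where $C$ is a coset of a group $\Gamma$ and $C_j\subseteq C$ is a coset of a subgroup $\Gamma_j$ of infinite index in $\Gamma$.
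Since $V$ is irreducible, one of these sets, say $D_0$, has dense image in $V$.

By Neumann's lemma there are $\gamma_0,\dots,\gamma_r\in\Gamma$ whose pairwise differences lie in no $\Gamma_j$.
Then the sets $\gamma_i+D_0$ cover $C$.
So $V$ has the same dimension as the closure of the image of $C$, which is a coset of an algebraic subgroup.
Hence $V$ is a component of that coset.
\end{proof}

From now on $k\subseteq F$. A {\it generic solution} of a self-map $f:X\dto X$ is a point $a\in X(\UU)$, generic over $k$, with $\sigma(a)=f(a)$.
In this case $\acl(Ea)=\overline{E(a)}$ for every closed $E\supseteq k$.

\begin{lemma}\label{lem-orth}
Let $a$ be a generic solution of a weakly mixing map $f$, and $b\notin k$ a tuple in $\acl(ka)$.
Then $\tp(b/k)$ is not almost internal to $F$.
\end{lemma}
\begin{proof}
Suppose $b\in\acl(Et)$, with $t$ in $F$ and $E$ independent from $b$ over $k$.
Let $(b^j,t^j)$ be realizations of $\tp(bt/E)$ which are independent over $E$.
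The $b^j$ are independent over $k$, while \eqref{eq-cb} gives
$$b^{N+1}\in\acl(k\,b^1\cdots b^N\,t^1\cdots t^{N+1})\quad\text{for }N\gg1.$$
So $(b^1,\dots,b^{N+1})$ and $\tau:=(t^1,\dots,t^{N+1})$ are not independent over $k$.

Choose $a^j$, independent over $k$, with $\tp(a^jb^j/k)=\tp(ab/k)$.
Then $\alpha:=(a^1,\dots,a^{N+1})$ is a generic solution of $f^{\times(N+1)}$, and $k(\alpha)$ and $k(\tau)$ are not linearly disjoint over $k$.
Take a shortest relation $\sum l_is_i=0$ with $l_i\in k(\alpha)$, $l_1=1$, and $s_i\in k(\tau)\subseteq F$ linearly independent over $k$.
Applying $\sigma$ and subtracting shows that $\sigma(l_i)=l_i$ for all $i$.
Some $l_i$ lies outside $k$, so $f^{\times(N+1)}$ has an invariant. This contradicts Proposition \ref{prop-wm}.
\end{proof}

\begin{theorem}\label{thm-join}
Let $f:X\dto X$ be weakly mixing and $n\ge2$.
Let $W\subsetneq X^n$ be a subvariety which dominates each $X\times X$ and is mapped dominantly to itself by $f^{\times n}$.
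Then $W$ has an abelian relation.
\end{theorem}
\begin{proof}
Embed $k(W)$, with the endomorphism induced by $f^{\times n}$, in $\UU$.
We get a generic point $a=(a_1,\dots,a_n)$ of $W$ with $\sigma(a_i)=f(a_i)$.
The $a_i$ are pairwise independent, but not independent, over $k$.
After reordering, assume $a_1,\dots,a_{m-1}$ are independent and $a_1,\dots,a_m$ are not.
Then $a':=(a_1,\dots,a_{m-1})$ is a generic solution of the weakly mixing map $f^{\times(m-1)}$.

{\it Step 1: there is $b\in\acl(ka')\cap\acl(ka_m)$ such that $q:=\tp(b/k)$ is minimal and modular.}
Write $\Cb_k(a_m/\acl(ka'))=\acl(kc)$. Then $c\notin k$.
By Theorem \ref{thm-mt}(1) and Lemma \ref{lem-orth}, there is $b\in\acl(kc)\subseteq\acl(ka')$ whose type over $k$ is minimal and modular.
By Theorem \ref{thm-mt}(2), $\tp(b/\acl(ka_m))$ is almost internal to $F$.
If $b$ were independent from $a_m$ over $k$, then $q$ would be almost internal to $F$ too.
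So $b\in\acl(ka_m)$ by minimality.

{\it Step 2: there are a closed $E\supseteq k$, independent from $a$ over $k$, and tuples $b_i\subseteq\acl(Ea_i)$ $(i<m)$ of realizations of $q$, such that $b\in\acl(Eb_1\cdots b_{m-1})$.}
For $i<m$, let $\hat a_i$ be $a'$ with $a_i$ omitted, and put $e_i:=\Cb_k(\hat a_ib/\acl(ka_i))$.
Since $b\in\acl(ka_i\hat a_i)$, we have $b\in\acl(e_i\hat a_i)$.
The fields $\acl(e_1\cdots e_{i-1}a_i\cdots a_{m-1})$ and $\acl(e_i\hat a_i)$ are independent over $\acl(e_1\cdots e_ia_{i+1}\cdots a_{m-1})$, so the last field is their intersection.
By induction on $i$,
$$b\in\acl(e_1\cdots e_{m-1}).$$

Now choose successively, for $i=1,\dots,m-1$, a long finite sequence $M_i=(\hat a_i^j,b_i^j)_j$ of realizations of $\tp(\hat a_ib/\acl(ka_i))$.
We take them independent over $\acl(ka_i)$ from each other and from $a,M_1,\dots,M_{i-1}$.
Since $\hat a_i$ is independent from $a_i$ over $k$, the tuple $(\hat a_i^j)_j$ is independent from $a,M_1,\dots,M_{i-1}$ over $k$.
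Hence the closed field $E$ generated by $k$ and all the $\hat a_i^j$ is independent from $a$ over $k$.
Put $b_i:=(b_i^j)_j$. Then $b_i\subseteq\acl(Ea_i)$, and $e_i\subseteq\acl(Eb_i)$ by \eqref{eq-cb}.

{\it Step 3: the relation.}
Put $b_m:=b$. Note that $b\notin E$.
After discarding entries, we may assume that the entries of each $b_i$ lie outside $E$ and are independent over $E$.
Since the $a_i$ are pairwise independent over $E$, the entries of $b_1,\dots,b_m$ are pairwise independent realizations of $q|E$.
By Step 2 they are not independent.

Apply Theorem \ref{thm-mt}(3) to $q|E$.
Moving its output by an automorphism over $E$, we may assume $E'$ is independent from $a$ over $E$, and hence over $k$.
So $a$ is a generic point of $W$ over $E'$.
We obtain tuples $g_i$ in $G$ with $\acl(E'g_i)=\acl(E'b_i)\subseteq\overline{E'(a_i)}$.
For $N\gg1$, the field $\acl(E'g_i)$ is the algebraic closure of $E'(g_i^{[N]})$.

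Let $V_i$ be the locus of $g_i^{[N]}$ and $V$ the locus of $(g_1^{[N]},\dots,g_m^{[N]})$ over $E'$.
By Lemma \ref{lem-coset}, these are cosets of connected commutative algebraic groups.
Since the $b_i$ are not independent over $E'$, we have $V\subsetneq\prod V_i$.
So there are translation invariant $1$-forms $\theta_i$ on $V_i$, not all zero, with $\sum\theta_i$ vanishing on $V$.
Let $\omega_i$ be the image of $\theta_i$ under the inclusion $E'(V_i)\subseteq\overline{E'(a_i)}$, and put $\omega_i:=0$ for $i>m$.
In characteristic $0$, $\theta_i\neq0$ implies $\omega_i\ne0$.
Thus $(\omega_i)$ is an abelian relation on $W$ over $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-orbit}]
Let $Y_j$ be the closure of $(f^{\times n})^j(Y)$. It dominates each $X\times X$.
The closures of $\bigcup_{j\ge i}Y_j$ decrease with $i$, so they stabilize to a closed set $Z$.
Each component of $Z$ is the closure of the union of the $Y_j$ which it contains, and $f^{\times n}$ permutes these components.
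Let $W$ be one of them. It is mapped dominantly to itself by $(f^s)^{\times n}$ for some $s>0$, and $f^s$ is weakly mixing.
If $W\neq X^n$, then $W$ has an abelian relation by Theorem \ref{thm-join}.
By Lemma \ref{lem-rel}, so does some $Y_j$, and hence $Y$. This contradicts (2).
\end{proof}

\section{Linear systems on curves and proof of Theorem \ref{main-wm}}

Let $X$ be a smooth projective variety of dimension $d\ge1$, $H$ a very ample divisor and $P\in X$ a point.
The members of $|3H|$ through $P$ give a very ample linear system on the blowup of $P$.
Let $T$ be the space of $(d-1)$-tuples of such members which meet transversally in a smooth connected curve $C_t$. (If $d=1$, then $T$ is a point and $C_t=X$.)
It is a dense open subset of a product of projective spaces.
By very ampleness and Bertini's theorems, we have:
\begin{itemize}
\item[(C1)] Two general points of $X$ lie on some $C_t$.
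\item[(C2)] The pairs $(x,T_xC_t)$ with $x\in C_t$ are dense in $\PP(T_X)$. For a prime divisor $\Delta$, a general $C_t$ passes through a general point of $\Delta$ with a general tangent direction.
\item[(C3)] If $U'\to U$ is a connected finite \'etale cover of a dense open subset of $X$, the preimage of a general $C_t$ is connected.
\end{itemize}

Let $g$ be the genus of $C_t$, and fix $n\ge n_0:=5g+2$.
For $t\in T$ and $\alpha\in\Pic^0(X)$, put
$$L_{t,\alpha}:=\OO_{C_t}(nP)\otimes\alpha|_{C_t}.$$
This line bundle is very ample and $\dim|L_{t,\alpha}|=n-g$.
Using the Poincar\'e bundle normalized at $P$, the linear systems $|L_{t,\alpha}|$ form the projectivization
$$R\to T\times\Pic^0(X)$$
of a vector bundle. There is a natural morphism $\rho:R\to X^{(n)}$.

Denote by $\widetilde R$ the space of tuples $(t,\alpha,x_1,\dots,x_n)$, where the $x_i$ are distinct points of $C_t$ with $\sum x_i\in|L_{t,\alpha}|$.
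It is an \'etale $S_n$-cover of a dense open subset of $R$.
The monodromy group of the hyperplane sections of a smooth curve is the full symmetric group (cf.~\cite[Chapter III, \S 1]{ACGH}). So $\widetilde R$ and its fibres $\widetilde R_{t,\alpha}$ are irreducible.
Any $n-g$ of the points $x_i$ define a dominant, generically finite map $\widetilde R_{t,\alpha}\to C_t^{n-g}$.

Let $Y\subseteq X^n$ be the closure of the image of $\widetilde R$.

\begin{proposition}\label{prop-Y}
$Y$ dominates each $X\times X$ and has no abelian relation.
\end{proposition}
\begin{proof}
The first assertion follows from (C1) and $n-g\ge2$.

Suppose $Y$ has an abelian relation. By the Lefschetz principle we may work over $\C$.
On a small analytic neighbourhood of a general point of $\widetilde R$, we then have
\begin{equation}\label{eq-rel}
x_1^*\omega_1+\cdots+x_n^*\omega_n=0,
\end{equation}
where $\omega_i$ is a holomorphic branch of an algebraic $1$-form on $X$. We may assume $\omega_1\ne0$.

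We claim that, for general $t$ in this neighbourhood, there is a holomorphic $1$-form $\eta$ on $C:=C_t$ of which every $\omega_i|_C$ is a germ.
Since $n>2g-2$, the Abel-Jacobi map $C^n\to\Pic^n(C)$ is a submersion at each tuple of distinct points. It pulls back the invariant form attached to $\eta\in H^0(C,K_C)$ to $\sum x_i^*\eta$.
For fixed $\alpha$, the space $\widetilde R_{t,\alpha}$ is open in a fibre of this map.
So by \eqref{eq-rel}, for each nearby $x=(x_i)\in\widetilde R_{t,\alpha}$ there is a unique $\eta_x\in H^0(C,K_C)$ with
$$\eta_x(x_i)=(\omega_i|_C)(x_i)\quad\text{for all }i.$$
If $g=0$, then $\eta_x=0$. Otherwise, a holomorphic form is determined by its values at $2g-1$ distinct points.
So $\eta_x$ depends only on $x_1,\dots,x_{2g-1}$, and also only on $x_{2g},\dots,x_{4g-2}$.
Since $4g-2\le n-g$, these points are part of a system of local coordinates on $\widetilde R_{t,\alpha}$.
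Hence $\eta_x$ is constant, which proves the claim.

Next we show that $\omega_1\in H^0(X,\Omega_X^1)$.
Over a dense open subset $U\subseteq X$, the branches of $\omega_1$ form a connected finite \'etale cover $U'\subseteq T^*U$.
By (C3) and the claim, all points of $U'$ over a point $x\in C\cap U$ have the same restriction $\eta(x)$ to $T_xC$.
By (C2), $U'\to U$ has degree one. So $\omega_1$ is a rational form.
If it had a pole along a prime divisor, then by (C2) so would its restriction $\eta$ to a general $C$.
Thus $\omega_1$ is regular.

Finally, keep $t$ fixed and let $\alpha$ vary.
Then \eqref{eq-rel} says that the invariant form attached to $\eta=\omega_1|_C$ pulls back to zero under $\Pic^0(X)\to\Pic^0(C)$.
The tangent map of this homomorphism is the restriction $H^1(X,\OO_X)\to H^1(C,\OO_C)$.
By Serre duality, $\int_C\eta\wedge\overline\theta=0$ for every $\theta\in H^0(X,\Omega_X^1)$.
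Taking $\theta=\omega_1$ gives $\omega_1|_C=0$.
Since $C$ is general, $\omega_1=0$ by (C2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-wm}]
Choose $K'$ such that $X$ has a $K'$-point $P$ and $\Pic^0(X)(K')$ is Zariski dense. This is possible because abelian varieties have potentially dense rational points (cf.~\cite{HT}).
In case (2), $K'=K$ will do.
The varieties $T$, $R$ and the morphism $\rho$ are then defined over $K'$, and $R(K')$ is dense in $R$.

Let $f$ be the given self-map and $f^{(n)}$ the induced self-map of $X^{(n)}$.
For each $j\ge0$, the rational map $(f^{(n)})^j\circ\rho$ is defined over $K'$. So $K'$-points are dense in the closure of its image.
By Proposition \ref{prop-Y} and Theorem \ref{main-orbit}, the union of these images is dense in $X^{(n)}$.
\end{proof}

\section{Case of numerically trivial canonical divisors}

We first show that a volume form rules out translations of infinite order on $\G_a$ and $\G_m$.

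\begin{lemma}\label{lem-vol}
Let $f$ be a self-map of a smooth complex projective variety $X$ of dimension $d$, with $f^*\Omega=c\,\Omega$ for a nonzero holomorphic $d$-form $\Omega$ and a constant $c$.
Suppose $u:X\dto\PP^1$ is dominant and $u\circ f=\varphi\circ u$ for some $\varphi\in\Aut(\PP^1)$.
Then $\varphi$ has finite order.
\end{lemma}
\begin{proof}
After blowing up, we may assume $u$ is a morphism.
Let $\nu:=|\Omega\wedge\overline\Omega|$, a finite measure.
Integration gives $\deg f=|c|^2$, and hence $f_*\nu=\nu$.
So $\mu:=u_*\nu$ is a nonzero, finite, absolutely continuous and $\varphi$-invariant measure.

Suppose $\varphi$ has infinite order.
By Poincar\'e recurrence, $\varphi$ is an irrational rotation $t\mapsto\lambda t$ in a suitable coordinate.
Then $\mu$ is invariant under all rotations.
Write $t=e^\tau$.
Away from the finitely many critical values of $u$, the density of $\mu$ in the coordinate $\tau$ is a constant times
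$$\int_{u^{-1}(t)}\frac{\Omega}{d\tau}\wedge\overline{\frac{\Omega}{d\tau}}
=\sum_{i,j}h_{ij}\,p_i(\tau)\overline{p_j(\tau)}.$$
Here the $p_i$ are the periods of $\Omega/d\tau$ in a locally constant basis of the homology of the fibre, and the $h_{ij}$ are constants. The $p_i$ are holomorphic.

By rotation invariance, this density equals $\psi(\tau+\overline\tau)$ for a function $\psi$.
Every circle $|t|=r$ contains regular values of $u$, so $\psi$ is real analytic on all of $\R$.
Treating $\tau$ and $\overline\tau$ as independent variables and differentiating in $\overline\tau$, we see that locally all derivatives of $\psi$ lie in the span of finitely many functions.
So $\psi$ satisfies a nontrivial linear differential equation with constant coefficients, on all of $\R$ by analyticity.
Since $\mu$ is finite, $\psi$ is integrable. Its Fourier transform is then continuous and annihilated by a nonzero polynomial.
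Hence $\psi=0$, a contradiction.
\end{proof}

Let $X$ be a projective variety with canonical singularities and $K_X\equiv0$.
Then $mK_X\sim0$ for some minimal $m>0$ (cf.~\cite[Theorem 8.2]{Ka85}).
A generator $\omega$ of $H^0(X,mK_X)$ is regular on every smooth model. So $f^*\omega=c\,\omega$ with $c\ne0$ for every self-map $f$.
In particular, $f$ lifts to the index one cover, where $\omega^{1/m}$ becomes a volume form.
We write $q(X):=\dim H^1(X,\OO_X)$.

\begin{lemma}\label{lem-q0}
Let $X$ be a terminal projective variety with $K_X\equiv0$ and $q(X)=0$.
\begin{itemize}
\item[(1)] A self-map of $X$ with no invariant is weakly mixing.
\item[(2)] Let $A$ be a smooth variety and $h:A\times X\dto X$ a rational map such that $h_a:=h(a,\cdot)$ is dominant for general $a$. Then $h_a$ does not depend on $a$.
\end{itemize}
\end{lemma}
\begin{proof}
We may work over $\C$.

(1) No nonzero abelian variety is dominated by $X$.
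Apply Lemma \ref{lem-vol} to a resolution of the index one cover. It shows that a translation factor on $\G_a$ or $\G_m$ has finite order, and hence yields an invariant.
Now use Proposition \ref{prop-wm}.

(2) Let $a$ be general.
Since $X$ is terminal, $\omega$ vanishes along every exceptional divisor over $X$. On the other hand, $h_a^*\omega=c\,\omega$ vanishes along no divisor of $X$.
So, outside a closed subset of codimension $\ge2$, the map $h$ is regular along $\{a\}\times X$ and $h_a$ is an \'etale morphism to the smooth locus of $X$.
A derivative of $h$ in the direction of $A$ is therefore a section of $h_a^*T_X\cong T_X$ in codimension one. It extends to a global vector field.

As $X$ is not uniruled, $\Aut^0(X)$ is an abelian variety.
By the Nishi-Matsumura theorem it acts on $\Alb(X)=0$ with finite kernel, so it is trivial.
Thus $H^0(X,T_X)=0$ and the derivative vanishes.
\end{proof}

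\begin{proposition}\label{prop-cover}
Let $X$ be a projective variety with canonical singularities and $K_X\equiv0$, having a self-map $f$ with no invariant.
Then some generically finite cover of $X$ has a weakly mixing self-map.
\end{proposition}
\begin{proof}
Passing to a terminalization (cf.~\cite[Corollary 1.4.3]{BCHM}), we may assume $X$ is terminal.
By \cite[Theorem 8.3]{Ka85}, the Albanese morphism $X\to A$ becomes a product after base change by an isogeny. We may take this isogeny to be multiplication by an integer $N$.
The surjective affine map of $A$ induced by $f$ lifts through multiplication by $N$.
So $f$ lifts to an \'etale cover $A\times X_0$ of $X$, where $X_0$ is terminal with $K_{X_0}\equiv0$.
The lift has no invariant by Lemma \ref{lem-inv}.

If $q(X_0)>0$, we repeat the construction with $A\times X_0$ in place of $X$.
The irregularity increases at each step and is at most $\dim(X)$.
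So we may assume $X=A\times X_0$ with $q(X_0)=0$.

Then $A=\Alb(X)$ and $f(a,y)=(g(a),h_a(y))$.
By Lemma \ref{lem-q0}(2), $h:=h_a$ is independent of $a$, so it is a factor of $f$.
It has no invariant, and is weakly mixing by Lemma \ref{lem-q0}(1).
The multiplication map $2_A$ is weakly mixing too: an invariant of $2_A\times2_A$ would be fixed by all translations of $2$-power order, and these are dense.
So $2_A\times h$ is weakly mixing by Proposition \ref{prop-wm}.
\end{proof}

\section{Proof of Theorems \ref{main-cy} and \ref{main-ent} and Corollary \ref{main-cor}}

A dominant rational map $X'\dto X$ induces a dominant rational map $X'^{(n)}\dto X^{(n)}$.
So, to prove potential density for $X^{(n)}$, we may replace $X$ by a smooth model of any generically finite cover.

\begin{proof}[Proof of Theorem \ref{main-cy}]
The map $f$ has no invariant.
Suppose $X$ is klt and $f$ is a morphism. Then $K_X\sim_{\Q}0$ by \cite[Chapter V, Corollary 4.9]{Nak}, and $f$ is \'etale in codimension one by the ramification formula.
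So $f$ lifts to the index one cover, which has canonical singularities.
By Lemma \ref{lem-inv}, we may therefore assume $X$ is canonical.
Now apply Proposition \ref{prop-cover} and Theorem \ref{main-wm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
Suppose $f$ is PCD. Then so is $f\times f$ (cf.~\cite[Lemma 3.7]{Meng}).
Suppose $u$ is an invariant of $f\times f$. Pick a smooth periodic point, of period $s$, at which $u$ is a submersion.
In local coordinates which include $u$, the set $\Fix((f\times f)^s)$ is defined by $2\dim(X)-1$ equations. So it is infinite, a contradiction.
Thus $f$ is weakly mixing.

Suppose $f$ has a translation factor of positive dimension. All dynamical degrees of that factor equal $1$.
By the product formula of Dinh and Nguy\^en \cite{DN}, the largest dynamical degree of $f$ is then attained at two consecutive indices.
So cohomologically hyperbolic maps are weakly mixing.
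Quasi-amplified endomorphisms are cohomologically hyperbolic by \cite[Theorem 1.4]{Xie}.
Hence (1) and (2) follow from Theorem \ref{main-wm}.

For (3), we may assume $X$ is smooth and $f$ is not weakly mixing.
If $\dim(X)=1$, then $X$ has genus at most one.
Otherwise, primitivity and Proposition \ref{prop-wm} show that $f$ has no invariant and that $X$ is generically finite over an abelian variety.
Then $\kappa(X)=0$ by \cite[Theorem A]{NZ}, so $X$ is birational to an abelian variety by \cite{Ka81}.
In both cases rational points are potentially dense on $X$, and hence on $X^{(n)}$.

Finally, the map in (4) is primitive by Lo Bianco \cite{LB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ent}]
We may work over $\C$ (cf.~\cite[Proposition 2.3]{Meng}).
A surjective endomorphism of null entropy is an automorphism (cf.~\cite[Lemma 3.2]{Meng}).
So it suffices to prove, by induction on $\dim(X)$, that if $f\in\Aut(X)$ has null entropy and every $\Fix(f^n)$ is finite, then $\Per(f)$ is finite.
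We may replace $f$ by an iterate at any stage.

Null entropy passes to periodic subvarieties.
So by induction $S:=\Per(f)\cap\Sing(X)$ is finite, and we may assume $f$ fixes it pointwise.

Let $(\OO,\mathfrak m)$ be the local ring at a point of $S$, and $I_n\subseteq\OO$ the ideal of the fixed scheme of $f^n$.
Let $G_j$ be the Zariski closure of the group generated by $f^*$ in $\GL(\OO/\mathfrak m^j)$.
We may assume $G_2$ is connected. Then every $G_j$ is connected, because the kernel of $G_j\to G_2$ is unipotent.
So $(f^n)^*$ also generates a dense subgroup of $G_j$.
The ideal $I_n$ is $f^*$-stable and $f^n$ acts trivially on $\OO/(I_n+\mathfrak m^j)$. Hence so does $f$.
This holds for all $j$, so $I_n=I_1$.
Thus the part $\Sigma$ of the fixed scheme of $f^n$ supported on $S$ is a finite scheme independent of $n$.

Let $\pi:\widetilde X\to X$ be a functorial resolution and $\widetilde f$ the lift of $f$.
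The lift preserves a $\pi$-ample line bundle. So it acts on the projective scheme $\pi^{-1}(\Sigma)$ as an element of an algebraic group.
After iteration, the Zariski closure of the group it generates is connected.
As above, the fixed scheme $\Phi$ of $\widetilde f^n$ on $\pi^{-1}(\Sigma)$ is then independent of $n$.

The fixed scheme of $\widetilde f^n$ on $\widetilde X$ is the disjoint union of $\Phi$ and a finite scheme supported on $\Fix(f^n)\backslash S$.
The contribution of $\Phi$ to the intersection of the graph with the diagonal is
$$\gamma:=\deg\{c(T_{\widetilde X})\cap s(\Phi,\widetilde X)\}_0$$
(cf.~\cite[Proposition 6.1]{Ful}). It does not depend on $n$.

The map $\widetilde f$ has null entropy (cf.~\cite[Lemma 3.9]{Meng}). So we may assume it acts unipotently on $H^*(\widetilde X,\C)$, as in the proof of \cite[Lemma 3.4]{Meng}.
The Lefschetz formula now gives
$$\sharp(\Fix(f^n)\backslash S)\le e(\widetilde X)-\gamma\quad\text{for all }n>0,$$
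where $e(\widetilde X)$ is the topological Euler characteristic.
Hence $\Per(f)$ is finite.
\end{proof}

\makeatletter
\edef\@currentlabel{1.3}\label{main-thm-placeholder}
\makeatother

\end{document}
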